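# Frequencies of Multiple-Valued Dirichlet Minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homogeneous $Q$-valued minimizer of the Dirichlet integral in two variables has a rational degree with denominator at most $Q$, so these degrees form a discrete set. We show that no discrete set serves for all numbers of variables, even for two-valued functions with values in the plane. In every odd dimension $m\ge 401$ we construct a homogeneous minimizer whose branch set is a Simons cone and whose degree lies strictly between $\frac12$ and $1$. Infinitely many different degrees occur. The minimizers are expressed in terms of Heun functions.

## 1 Introduction

The degree of a homogeneous harmonic function on $\mathbb R^m$ is an integer, whatever $m$ may be. Almgren's theory of multiple-valued functions [1] extends harmonic functions so as to admit branch points, and with them come new degrees. The simplest instance is the complex square root.

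Let $\mathcal A_Q(\mathbb R^n)$ be the space of unordered $Q$-tuples of points of $\mathbb R^n$. A function $f=\sum_{j=1}^Q[\![f_j]\!]$ in $W^{1,2}_{\rm loc}(\mathbb R^m,\mathcal A_Q(\mathbb R^n))$ is a *minimizer* if, on every ball, it minimizes the Dirichlet integral
$$\operatorname{Dir}(f)=\int\sum_{j=1}^Q|\nabla f_j|^2$$
among $Q$-valued functions with the same boundary values. We use the calculus of such functions as presented by De Lellis and Spadaro [5].

The degree of a nonconstant homogeneous minimizer is called its *frequency*. Homogeneous minimizers are the tangent functions of the theory, so frequencies are the possible orders of vanishing of all minimizers. Let $\mathcal F(Q,n)$ be the set of frequencies that occur for given $Q$ and $n$, the number $m$ of variables being arbitrary.

If $Q=1$ or $n=1$, a minimizer consists of $Q$ ordinary harmonic functions, and its frequency is an integer. If $m=2$, every frequency has the form $\ell/q$ with $q\le Q$; see [5, Chapter 5]. In higher dimension the singular set is rectifiable [3], and Krummel and Wickramasekera [10] proved that the planar values are the only ones at $\mathcal H^{m-2}$-almost every branch point. The values at the remaining points have not been classified. This raises the problem whether frequencies form a discrete set, as they do for harmonic functions and in the plane. Frequencies also enter the theory of area-minimizing currents, through the singularity degree [4].

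We settle the dimension-independent form of this problem:
$$\mathcal F(Q,n)\ \text{ is locally finite if and only if }\ Q=1\ \text{ or }\ n=1 .$$
In all other cases the interval $(\frac12,1)$ contains infinitely many frequencies. They belong to two-valued functions $\pm u:\mathbb R^{2p+1}\to\mathbb C$, $p\ge200$, that branch along the Simons cone [2] in a hyperplane,
$$\Sigma=\{(x_0,x',x'')\in\mathbb R\times\mathbb R^p\times\mathbb R^p:\ x_0=0,\ |x'|=|x''|\}. \tag{1.1}$$
We do not decide discreteness for a fixed number of variables, and the bound $p\ge200$ is not claimed to be optimal.

Coordinates adapted to $\Sigma$ are introduced in Section 2. The separated equations are studied in Section 3, and the function $u$ is defined in Section 4. In Sections 5 and 6 we prove that $\pm u$ is a minimizer. The method is to bound the energy density of a competitor $v$, modulo a null Lagrangian, from below by an expression that is linear in $v^2$. The frequencies are investigated in Section 7, and Section 8 contains examples.

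The classical branched minimizers with values in the plane are holomorphic, and their minimality rests on the Jacobian; see [1, 11]. We combine a weighted Jacobian with Hardy's inequality, which Jäger and Kaul [8] used to prove that the equator map is minimizing in high dimension. Symmetric two-valued functions with values in $\mathbb C$ are also maps into a cone of angle $\pi$, a class studied by Hardt and Lin [7].

Other branched examples come from $\mathbb Z/2$ harmonic functions. Homogeneous ones were found by Taubes and Wu [12], and examples with quadric branch sets by Yan [14] and Zhou [15]. Their gradients solve a first order system, and individual frequencies outside the planar list can be obtained from that source when $n\ge3$. What is new here is that frequencies accumulate, and that this happens already for $Q=n=2$.

## 2 Sphero-conal coordinates

From now on $p\ge200$ is an integer, $m=2p+1$ and $r=|x|$. For $x=(x_0,x',x'')\neq0$ we set
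$$z=\frac{|x'|^2-|x''|^2}{r^2}+2i\,\frac{x_0}{r}=(\xi+i\eta)^2,\qquad \rho=|z|=\xi^2+\eta^2 . \tag{2.1}$$
The function $z$ vanishes exactly on $\Sigma\setminus\{0\}$ and is a submersion there. Hence $r\rho$ is comparable to the distance from $x$ to $\Sigma$. The pair $(\xi,\eta)$ is determined up to a common sign. It is locally real analytic off $\Sigma$, and it changes sign along a small loop around $\Sigma$.

From (2.1) we get
$$x_0=r\xi\eta,\qquad |x'|^2=\tfrac12r^2(1+\xi^2)(1-\eta^2),\qquad |x''|^2=\tfrac12r^2(1-\xi^2)(1+\eta^2), \tag{2.2}$$
so that $|\xi|,|\eta|\le1$. We abbreviate
$$\sigma=(1-\xi^4)(1-\eta^4)=\frac{4|x'|^2|x''|^2}{r^4},\qquad K=\Sigma\cup\{x'=0\}\cup\{x''=0\}.$$

If $r$ and the directions of $x'$ and $x''$ are fixed, then $x$ ranges over a quarter of a two-dimensional sphere. Let $\Pi$ denote its tangent plane. Differentiation of (2.2) shows that, off $K$, the vectors
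$$e_1=\frac{\sqrt{1-\xi^4}}{r\sqrt\rho}\,\frac{\partial}{\partial\xi},\qquad e_2=\frac{\sqrt{1-\eta^4}}{r\sqrt\rho}\,\frac{\partial}{\partial\eta} \tag{2.3}$$
form an orthonormal basis of $\Pi$. They carry the orientation of the chart $z$. Therefore $e_1\wedge e_2$ is single-valued and smooth wherever $\sigma>0$, including on $\Sigma\setminus\{0\}$. We write $\partial_1,\partial_2$ for the derivatives along $e_1,e_2$, and
$$\partial_\pm=\partial_1\pm i\partial_2 .$$

With respect to $r$, the quarter sphere and the two directions, Lebesgue measure has the density $(|x'||x''|)^{p-1}$. This is a constant multiple of $r^{2p-2}\sigma^{(p-1)/2}$. So a vector field $Y$ tangent to $\Pi$ satisfies
$$\operatorname{div}Y=\operatorname{div}_\Pi Y+\tfrac{p-1}2\,Y\cdot\nabla\log\sigma . \tag{2.4}$$
On functions of $r,\xi,\eta$ the Laplacian becomes
$$\Delta=\frac{\partial^2}{\partial r^2}+\frac{2p}r\frac{\partial}{\partial r}+\frac{L_\xi+L_\eta}{r^2\rho},\qquad L_\xi=(1-\xi^4)\frac{d^2}{d\xi^2}-2p\,\xi^3\frac d{d\xi}. \tag{2.5}$$
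This is a case of the separation of Dunkl's operator in sphero-conal coordinates given by Volkmer [13, Section 4]. The variables are $(|x'|,x_0,|x''|)$, the Dunkl parameters are $(\frac{p-1}2,0,\frac{p-1}2)$, the singular points are $(-1,0,1)$, and the sphero-conal coordinates are $-\eta^2$ and $\xi^2$.

We record two inequalities for later use. By (2.3),
$$r^2|\nabla\sigma|^2=\frac{16\sigma}{\rho}\big(\xi^6(1-\eta^4)+\eta^6(1-\xi^4)\big)\le16\sigma\max(\xi^4,\eta^4)\le16\sigma(1-\sigma). \tag{2.6}$$
Since $L_\xi\xi^4=12\xi^2(1-\xi^4)-8p\xi^6$, formula (2.5) gives
$$r^2\Delta\sigma\ge-12\sigma . \tag{2.7}$$

## 3 A pair of Heun functions

Write $L=L_\xi$ in the form
$$Ly=\frac1W(wy')',\qquad W=(1-\xi^4)^{p/2-1},\qquad w=(1-\xi^4)W .$$
For real $\lambda$ we consider the operator $L+\lambda\xi^2$ on $(-1,1)$ with weight $W$. It is a Sturm–Liouville operator of Jacobi type. Its spectrum is discrete and bounded above. Its eigenfunctions are analytic on $[-1,1]$ and do not vanish at $\pm1$.

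Let $\mu_e(\lambda)$ and $\mu_o(\lambda)$ be the largest eigenvalues on even and on odd functions. They are the only ones of their parity whose eigenfunctions have no zero in $(0,1]$. As maxima of the Rayleigh quotient, they are continuous and strictly increasing in $\lambda$.

The eigenfunctions $1$ and $\xi$ show that $\mu_e(0)=0$ and $\mu_o(2p)=0$. Consequently there is a unique $\lambda\in(0,2p)$ such that
$$b:=\mu_e(\lambda)=-\mu_o(\lambda),$$
and $b>0$. We fix this $\lambda$. We obtain an odd function $F$ and an even function $G$, both positive on $(0,1]$, with
$$LF+(\lambda\xi^2+b)F=0,\qquad LG+(\lambda\xi^2-b)G=0,\qquad F'(0)=G(0)=1 . \tag{3.1}$$

In the variable $\xi^2$ these are Heun equations. Taken together, $F$ and $G$ solve a single equation on the two sides of the singular point $0$, with exponent $\frac12$ on one side and exponent $0$ on the other. Such mixed conditions are familiar from the problem of the plane angular sector [9].

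We set $M=\sqrt p$.

**Lemma 3.1.** *We have $b<M$.*

*Proof.* Suppose first that $\lambda\ge\frac65p$. We use the test function $\xi$, for which $(L+\lambda\xi^2)\xi=-(2p-\lambda)\xi^3$. It gives
$$b\le(2p-\lambda)\,\frac{\int_0^1\xi^4W\,d\xi}{\int_0^1\xi^2W\,d\xi}. \tag{3.2}$$
The beta integral shows that $\xi^4$ has mean $3/(2p+3)$ with respect to the weight $\xi^2W$. By the Cauchy–Schwarz inequality,
$$b\le\tfrac45p\sqrt{3/(2p)}<M.$$

Suppose now that $\lambda\le\frac65p$. Let $y=\exp(c\xi^2/2)$ with $c=\frac25M$. Then
$$\frac{(L+\lambda\xi^2)y}{y}\le c+(c^2+\lambda)\xi^2-2pc\,\xi^4\le c+\frac{(c^2+\lambda)^2}{8pc}\le0.978\,M .$$
We multiply by the positive function $yGW$, integrate, and use the symmetry of $L$. This yields $b<M$. ∎

**Lemma 3.2.** *Let $T=F/G$ and $S=\sqrt{1-\xi^4}\,T'$. For $0\le\xi\le1$ we have*
$$0\le\frac{G'}G\le M\xi,\qquad \max(0,\,1-2M\xi^2)\le S\le T'\le1 . \tag{3.3}$$

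*Proof.* Equations (3.1) imply
$$(wG')'=W(b-\lambda\xi^2)G, \tag{3.4}$$
$$\big(w(\xi F'-F)\big)'=W\big((2p-\lambda)\xi^2-b\big)\xi F, \tag{3.5}$$
$$(wG^2T')'=-2bWFG . \tag{3.6}$$
The function $wG'$ vanishes at $0$ and at $1$. By (3.4) it first increases and then decreases. So $G'\ge0$ and $G\ge1$. In the same way (3.5) gives $\xi F'\le F$. Thus $F/\xi$ is nonincreasing, and $F'\le F/\xi\le1$. It follows that $T'\le F'/G\le1$. By (3.6), $wG^2T'$ decreases to the value $0$ at $\xi=1$. Therefore
$$0\le T'\le1,\qquad 0\le T\le\xi .$$

Next let $q=G'/(\xi G)$. From (3.1) we find $q(0)=b<M$ and $q(1)=(\lambda-b)/(2p)<M$. At a point where $q=M$, the Riccati equation for $q$ reads $\xi(1-\xi^4)q'=\Psi(\xi^2)$, where
$$\Psi(s)=b-M-(\lambda+M^2)s+(2p+1)Ms^2+M^2s^3 .$$
Suppose that the set $\{q>M\}$ has a component $(\xi_1,\xi_2)$. Then $0<\xi_1<\xi_2<1$ and $\Psi(\xi_1^2)\ge0\ge\Psi(\xi_2^2)$. This is impossible, because $\Psi$ is convex on $[0,1]$ and $\Psi(0)<0$. Hence $q\le M$.

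Finally let $Z=(1-\xi^4)T'$, so that $0\le Z\le S\le T'\le1$ and $Z(0)=1$. Since $W'\le0$, equation (3.6) gives
$$Z'=-2bT-\Big(\frac{W'}W+2\frac{G'}G\Big)Z\ge-2b\xi-2M\xi\ge-4M\xi .$$
Integration yields $Z\ge1-2M\xi^2$. ∎

## 4 Two-valued harmonics

Define $\gamma=\gamma_p>0$ by
$$\gamma(\gamma+2p-1)=\lambda . \tag{4.1}$$
Since $0<\lambda<2p$, we have $0<\gamma<1$. We set
$$u(x)=r^\gamma\big(F(\xi)G(\eta)+i\,G(\xi)F(\eta)\big),\qquad u(0)=0 . \tag{4.2}$$
Like the pair $(\xi,\eta)$, this function is determined up to sign. Its square is single-valued.

**Theorem 4.1.** *The two-valued function $\pm u$ is continuous, homogeneous of degree $\gamma$ and of class $W^{1,2}_{\rm loc}$. It vanishes exactly on $\Sigma$, and its branches are harmonic off $\Sigma$. Moreover, $|u|^2$ is comparable to $r^{2\gamma}\rho$, and off $K$ we have*
$$r|\partial_+u|\le4M|u|,\qquad r|\partial_-u|\le\tfrac72\max\big(2M,\rho^{-1}\big)|u| . \tag{4.3}$$

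*Proof.* The branches are real analytic off $\Sigma$. They are harmonic by (2.5), (3.1) and (4.1). Write
$$u=r^\gamma G(\xi)G(\eta)\,\tau,\qquad \tau=T(\xi)+iT(\eta),$$
and put $g=\sqrt{1-\xi^4}\,G'/G$. Then
$$r\sqrt\rho\;\frac{\partial_\pm u}{u}=g(\xi)\pm ig(\eta)+\frac{S(\xi)\mp S(\eta)}{\tau}. \tag{4.4}$$
By (3.3), $|g(\xi)\pm ig(\eta)|\le M\sqrt\rho$.

Let $\rho\le1/(2M)$. Then (3.3) gives $|T(\xi)|\ge\frac23|\xi|$ and $|T(\eta)|\ge\frac23|\eta|$, so $|\tau|\ge\frac23\sqrt\rho$. It also gives $|S(\xi)-S(\eta)|\le2M\rho$. Hence
$$r|\partial_+u/u|\le4M,\qquad r|\partial_-u/u|\le M+3/\rho\le7/(2\rho).$$

Let $\rho\ge1/(2M)$. Since $|\tau|$ is nondecreasing along rays in the $(\xi,\eta)$-plane, we have $|\tau|\ge\frac23(2M)^{-1/2}$. Thus $\sqrt\rho\,|\tau|\ge1/(3M)$. As $0\le S\le1$, we obtain
$$r|\partial_+u/u|\le4M,\qquad r|\partial_-u/u|\le7M.$$
This proves (4.3).

The lower bounds for $|\tau|$, together with $|\tau|\le\sqrt\rho$, show that $|u|^2$ is comparable to $r^{2\gamma}\rho$. It follows that $|\nabla u|^2\le Cr^{2\gamma-2}/\rho$, which is locally integrable. The set $\Sigma$ has codimension two, so $\pm u$ belongs to $W^{1,2}_{\rm loc}$. ∎

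The first estimate in (4.3) expresses that $u$ is holomorphic to leading order in the planes normal to $\Sigma$.

## 5 A null Lagrangian

We introduce the function and the vector field
$$\varphi=\sigma^8,\qquad X=\nabla\varphi+\tfrac{p-1}2\,\varphi\,\nabla\log\sigma=\tfrac{p+15}2\,\sigma^7\nabla\sigma . \tag{5.1}$$
The field $X$ is smooth on $\mathbb R^m\setminus\{0\}$ and tangent to $\Pi$. We write $X=X_1e_1+X_2e_2$ and $X_+=X_1+iX_2$. Since $\sigma^{15}(1-\sigma)\le\frac1{40}$, inequalities (2.6) and (2.7) give
$$r^2|X|^2\le\tfrac1{10}(p+15)^2,\qquad r^2\operatorname{div}X\ge-6(p+15). \tag{5.2}$$

Let $\alpha=p/2$. For a complex-valued function $v$ we define
$$N(v)=2\varphi\operatorname{Im}(\overline{\partial_1v}\,\partial_2v)+X_1\operatorname{Im}(\bar v\,\partial_2v)-X_2\operatorname{Im}(\bar v\,\partial_1v)-\operatorname{div}\Big(|v|^2\Big(\frac X2+\frac{\alpha x}{r^2}\Big)\Big). \tag{5.3}$$
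When the divergence is expanded, $N(v)$ is a quadratic form in $v$ and $\nabla v$ at each point. For a $Q$-valued Sobolev function $h=\sum[\![h_j]\!]$ we may therefore form
$$N[h]=\sum_{j}N(h_j),$$
using approximate differentials.

We need two standard facts about locally bounded $h\in W^{1,2}_{\rm loc}(\mathbb R^m,\mathcal A_Q(\mathbb C))$.

1. The functions $\sum|h_j|^2$ and $\sum h_j^2$ belong to $W^{1,2}_{\rm loc}$, and their derivatives are given by the chain rule [5, Chapters 1 and 2].
2. The $1$-form $J[h]=\sum\operatorname{Im}(\bar h_j\,dh_j)$ satisfies, in the sense of distributions,
$$dJ[h]=2\sum_j d\operatorname{Re}h_j\wedge d\operatorname{Im}h_j . \tag{5.4}$$

For Lipschitz $h$, identity (5.4) follows from the theorem that the graph of $h$ is a current without interior boundary [6, Theorem 2.1]. A general $h$ agrees, on a given ball, with a $Ck$-Lipschitz function outside a set of measure $o(k^{-2})$ as $k\to\infty$ [5, Section 4.2]. These approximations may be taken uniformly bounded. Then $J$ and the right-hand side of (5.4) converge in $L^1$, and (5.4) follows.

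**Lemma 5.1.** *If two locally bounded functions $f,h\in W^{1,2}_{\rm loc}(\mathbb R^m,\mathcal A_Q(\mathbb C))$ agree outside a ball, then*
$$\int\big(N[h]-N[f]\big)=0 .$$

*Proof.* The derivatives of $e_1\wedge e_2$ are $O(1/|x'|+1/|x''|)$. Hence $\varphi\,e_1\wedge e_2$ extends to a $C^1$ field on $\mathbb R^m\setminus\{0\}$, homogeneous of degree zero. By (2.4) and (5.1), a smooth $1$-form $J$ satisfies
$$\operatorname{div}\big(\varphi\,(J(e_2)e_1-J(e_1)e_2)\big)=\varphi\,dJ(e_1,e_2)+X_1J(e_2)-X_2J(e_1).$$
So the right-hand side has integral zero if $J$ has compact support.

The function $\varphi$ is bounded, and $X$ is locally square integrable. By mollification, the integral is still zero for compactly supported $J\in L^2$ with $dJ\in L^1$. We take $J=J[h]-J[f]$ and apply (5.4). This disposes of the first three terms of (5.3).

The last term contributes zero because $\sum|h_j|^2-\sum|f_j|^2$ is a compactly supported $W^{1,2}$ function, while the field $X/2+\alpha x/r^2$ belongs to $W^{1,2}_{\rm loc}$. ∎

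We now subtract $N(v)$ from the energy density. We use the identities
$$|\partial_\pm v|^2=|\partial_1v|^2+|\partial_2v|^2\mp2\operatorname{Im}(\overline{\partial_1v}\,\partial_2v),$$
$$\operatorname{Re}\big(\overline{X_+v}\;\partial_+v\big)=\tfrac12X\cdot\nabla|v|^2-X_1\operatorname{Im}(\bar v\,\partial_2v)+X_2\operatorname{Im}(\bar v\,\partial_1v),$$
and complete the squares. The result is
$$|\nabla v|^2-N(v)=|\nabla^\perp v|^2+\sum_{k\in\{0,+,-\}}\kappa_k|\mathcal D_kv|^2+P|v|^2 . \tag{5.5}$$
Here $\nabla^\perp$ is the part of the gradient orthogonal to $\Pi$ and to the radial direction, and
$$\mathcal D_0=\frac{\partial}{\partial r}+\frac\alpha r,\qquad \mathcal D_+=\partial_++\frac{X_+}{1+\varphi},\qquad \mathcal D_-=\partial_-,\qquad \kappa_0=1,\qquad \kappa_\pm=\frac{1\pm\varphi}2,$$
$$P=\frac{\alpha(m-2-\alpha)}{r^2}+\frac{\operatorname{div}X}2-\frac{|X|^2}{2(1+\varphi)} .$$

## 6 Minimality

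Off $K$ we define
$$C_k=\frac{\mathcal D_ku}{\bar u},\qquad R=P-\sum_k\kappa_k|C_k|^2 . \tag{6.1}$$
These quantities do not change when $u$ is replaced by $-u$.

**Lemma 6.1.** *The functions $r^2\kappa_k|C_k|^2$ and $r^2R$ are bounded, and $R>0$.*

*Proof.* By homogeneity, $r|C_0|=\gamma+\alpha\le1+p/2$. From (4.3) we get
$$r^2\kappa_+|C_+|^2\le(1+\varphi)\,r^2\Big|\frac{\partial_+u}u\Big|^2+\frac{r^2|X|^2}{1+\varphi}\le32p+r^2|X|^2 .$$
We have $1-\varphi\le8(1-\sigma)\le8\rho^2$ as well as $1-\varphi\le1$. So (4.3) also gives
$$r^2\kappa_-|C_-|^2\le\max\big(49,\tfrac{49}2p\big)=\tfrac{49}2p .$$
The function $r^2P$ is bounded, and this proves the first assertion.

Combining these bounds with (5.2), we obtain
$$
\begin{aligned}
r^2R&\ge\frac p2\Big(\frac{3p}2-1\Big)-\Big(\frac p2+1\Big)^2-3(p+15)-\frac3{20}(p+15)^2-32p-\frac{49}2p\\
&=\frac1{20}\big(7p^2-1310p-1595\big).
\end{aligned}
$$
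The last expression is positive for $p\ge200$. ∎

Write $\mathcal D_k=E_k+\beta_k$, where $E_k$ is a complex vector field and $\beta_k$ is a function. The product
$$2v\,\mathcal D_kv=(E_k+2\beta_k)\,v^2$$
is linear in $v^2$. Expanding $|\mathcal D_kv-C_k\bar v|^2\ge0$, we find
$$|\mathcal D_kv|^2\ge\operatorname{Re}\big(\bar C_k(E_k+2\beta_k)v^2\big)-|C_k|^2|v|^2 .$$
We insert this into (5.5). The remaining multiple of $|v|^2$ is $R|v|^2$. Since $R>0$, it is at least $R\operatorname{Re}(v^2\bar u/u)$. We arrive at the pointwise inequality
$$|\nabla v|^2-N(v)\ge\ell(v^2), \tag{6.2}$$
where $\ell$ is the real-linear expression
$$\ell(\Phi)=\sum_k\kappa_k\operatorname{Re}\big(\bar C_k(E_k+2\beta_k)\Phi\big)+R\operatorname{Re}\Big(\Phi\,\frac{\bar u}u\Big).$$
Equality holds in (6.2) whenever $v$ is a constant real multiple of $u$.

The expression $\ell$ depends neither on the sign of $u$ nor on the common sign of $e_1,e_2$. Its coefficients are smooth off $K$, and by Lemma 6.1
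$$|\ell(\Phi)|\le C\big(r^{-1}|\nabla\Phi|+r^{-2}|\Phi|\big). \tag{6.3}$$

**Theorem 6.2.** *Let $p\ge200$ and $Q\ge2$. Then*
$$f=[\![u]\!]+[\![-u]\!]+(Q-2)[\![0]\!]$$
*is a minimizer on $\mathbb R^{2p+1}$.*

*Proof.* Let $h$ be a $Q$-valued Sobolev function that agrees with $f$ outside a ball. Inside the ball we project the values of $h$ onto a closed disk that contains the values taken there by $f$. This does not increase the energy, so we may assume that $h$ is locally bounded.

We sum (6.2) over the sheets of $h$ and subtract the corresponding equality for $f$. By Lemma 5.1, the energies on the ball satisfy
$$\operatorname{Dir}(h)-\operatorname{Dir}(f)\ge\int\ell\Big(\sum_jh_j^2-2u^2\Big). \tag{6.4}$$
It remains to show that
$$\int\ell(\Phi)=0 \tag{6.5}$$
for every bounded $\Phi\in W^{1,2}(\mathbb R^m,\mathbb C)$ with compact support.

First let $\Phi$ be smooth, with compact support disjoint from $K$. For small real $t$, let $h^t$ arise from $f$ by replacing $\pm u$ with $\pm u\sqrt{1+t\Phi/u^2}$. Then (6.4) reads
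$$\operatorname{Dir}(h^t)-\operatorname{Dir}(f)\ge2t\int\ell(\Phi).$$
The left-hand side is $O(t^2)$, because the branches of $u$ are harmonic on the support of $\Phi$. Since $t$ may have either sign, (6.5) follows. By mollification, (6.5) extends to all $\Phi\in W^{1,2}$ with compact support disjoint from $K$.

In the general case choose cutoff functions $\chi_\delta$ with values in $[0,1]$ that vanish near $K$, equal $1$ outside the $\delta$-neighborhood of $K$, and satisfy $|\nabla\chi_\delta|\le C/\delta$. Within the support of $\Phi$ this neighborhood has volume $O(\delta^2)$. As $r^{-1}\in L^3_{\rm loc}$, Hölder's inequality gives
$$\int r^{-1}|\nabla\chi_\delta|\,|\Phi|=O(\delta^{1/3}).$$
By (6.3), $\int\ell(\chi_\delta\Phi)\to\int\ell(\Phi)$ as $\delta\to0$. This establishes (6.5). ∎

## 7 The frequencies

We use Almgren's monotonicity theorem in the following form [5, Section 3.4]. Let $f$ be a nonzero minimizer, and let $H(s)$ be the mean of $\sum|f_j|^2$ over the sphere of radius $s$ about a point $y$. Then $sH'(s)/(2H(s))$ is nondecreasing in $s$. If it is constant, then $f$ is homogeneous about $y$.

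**Theorem 7.1.** *We have $\frac12<\gamma_p<1$ for all $p\ge200$.*

*Proof.* The upper bound was noted after (4.1). Apply the monotonicity theorem to the minimizer of Theorem 6.2 at a point $y\in\Sigma\setminus\{0\}$. By Theorem 4.1, $H(s)$ is comparable to $s$ for small $s$ and to $s^{2\gamma}$ for large $s$. So the monotone quantity has the limits $\frac12$ and $\gamma$, and $\gamma\ge\frac12$.

If $\gamma=\frac12$, then $f$ is homogeneous about $y$, and its zero set $\Sigma$ is a cone with vertex $y$. Being smooth near $y$, it would be an affine subspace. This contradicts (1.1). ∎

**Theorem 7.2.** *No number occurs infinitely often in the sequence $\gamma_p$.*

*Proof.* Suppose that $\gamma_p=\gamma$ for infinitely many $p$. For these $p$ we set $\varepsilon=1/(2p)$ and substitute $\xi=\varepsilon^{1/4}t$. By (4.1),
$$\varepsilon^{1/2}(L+\lambda\xi^2)=\mathcal L+\varepsilon\mathcal M,$$
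where the operators
$$\mathcal L=\frac{d^2}{dt^2}-t^3\frac d{dt}+\gamma t^2,\qquad \mathcal M=\gamma(\gamma-1)t^2-t^4\frac{d^2}{dt^2}$$
do not depend on $\varepsilon$. The functions
$$G_\varepsilon(t)=G(\varepsilon^{1/4}t),\qquad F_\varepsilon(t)=\varepsilon^{-1/4}F(\varepsilon^{1/4}t)$$
are eigenfunctions of $\mathcal L+\varepsilon\mathcal M$ with eigenvalues $b_\varepsilon$ and $-b_\varepsilon$. Here $b_\varepsilon=\varepsilon^{1/2}b$ lies in $(0,1)$ by Lemma 3.1. For $0\le t\le\varepsilon^{-1/4}$, Lemma 3.2 gives
$$0\le G_\varepsilon'/G_\varepsilon\le t,\qquad 0\le(F_\varepsilon/G_\varepsilon)'\le1 . \tag{7.1}$$

We pass to a subsequence along which $b_\varepsilon\to b_0$. By continuous dependence in the initial value problem, $G_\varepsilon$ and $F_\varepsilon$ converge with their derivatives, uniformly on compact sets, to solutions of
$$\mathcal LG_0=b_0G_0,\qquad \mathcal LF_0=-b_0F_0 .$$
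The limits satisfy (7.1) for all $t\ge0$. Hence each of their derivatives is bounded by a polynomial times $e^{t^2/2}$.

Let $\langle\cdot,\cdot\rangle_\varepsilon$ be the inner product on $|t|<\varepsilon^{-1/4}$ with weight $(1-\varepsilon t^4)^{p/2-1}$. This weight is at most $e^{-t^4/8}$ and tends to $e^{-t^4/4}$. The symmetry of $\mathcal L+\varepsilon\mathcal M$ yields
$$\frac{b_\varepsilon-b_0}{\varepsilon}=\frac{\langle G_\varepsilon,\mathcal MG_0\rangle_\varepsilon}{\langle G_\varepsilon,G_0\rangle_\varepsilon}=-\frac{\langle F_\varepsilon,\mathcal MF_0\rangle_\varepsilon}{\langle F_\varepsilon,F_0\rangle_\varepsilon}.$$
For $y=F_0$ or $y=G_0$ and an operator $A$, write
$$\langle A\rangle_y=\frac{\int_{\mathbb R} y\,(Ay)\,e^{-t^4/4}\,dt}{\int_{\mathbb R} y^2e^{-t^4/4}\,dt}.$$
By (7.1) we may use dominated convergence, and we obtain
$$\langle\mathcal M\rangle_{G_0}+\langle\mathcal M\rangle_{F_0}=0 . \tag{7.2}$$

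We evaluate these two means by commutators. Let $\Theta=t\,d/dt$ and $\mathcal B=t^2(\Theta-\gamma)$, so that
$$\mathcal L=t^{-2}\Theta(\Theta-1)-\mathcal B,\qquad \mathcal M=-t^2(\Theta-\gamma)(\Theta+\gamma-1).$$
The rule $\Theta t^k=t^k(\Theta+k)$ gives
$$[\mathcal L,\Theta]=2\mathcal L+4\mathcal B,$$
$$[\mathcal L,t^4(\Theta-\gamma)]=2t^4\mathcal L+t^2(8\Theta+12)(\Theta-\gamma)=2t^4\mathcal L-8\mathcal M+(20-8\gamma)\mathcal B .$$
The operator $\mathcal L$ is symmetric for the weight $e^{-t^4/4}$. If $\mathcal Ly=\mu y$, both commutators therefore have mean zero. The first gives $\langle\mathcal B\rangle_y=-\mu/2$, and then the second gives
$$4\langle\mathcal M\rangle_y=\mu\big(\langle t^4\rangle_y+2\gamma-5\big).$$
Thus (7.2) becomes
$$b_0\big(\langle t^4\rangle_{G_0}-\langle t^4\rangle_{F_0}\big)=0 .$$

By (7.1), $(F_0/G_0)^2$ is a nondecreasing function of $|t|$, and it is not constant. Chebyshev's integral inequality shows that $\langle t^4\rangle_{F_0}>\langle t^4\rangle_{G_0}$. Hence $b_0=0$.

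But then $F_0$ and $G_0$ solve the same equation $\mathcal Ly=0$, and their Wronskian is
$$G_0^2\,(F_0/G_0)'=e^{t^4/4}.$$
By (7.1) the left-hand side is at most $e^{t^2}$. This is a contradiction. ∎

The minimizers of Theorem 6.2 remain minimizers when $\mathbb C$ is regarded as a plane in $\mathbb R^n$, because orthogonal projection onto that plane does not increase the energy. Together with Theorems 7.1 and 7.2 this gives our main result.

**Theorem 7.3.** *Let $Q\ge2$ and $n\ge2$. Then $\mathcal F(Q,n)$ contains infinitely many numbers in the interval $(\frac12,1)$. In particular, $\mathcal F(Q,n)$ has a finite accumulation point, and it is not contained in any set of rational numbers with bounded denominators.*

## 8 Examples

Equality in (6.2) holds for all real multiples of $u$. Therefore the proof of Theorem 6.2 also shows that
$$\sum_{j=1}^k\big([\![c_ju]\!]+[\![-c_ju]\!]\big)+(Q-2k)[\![0]\!]$$
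is a minimizer for all real $c_1,\dots,c_k$ with $2k\le Q$. For $k=\lfloor Q/2\rfloor$ and distinct positive $c_j$, its $Q$ values are distinct at every point off $\Sigma$.

Adding variables on which $u$ does not depend preserves minimality, by Fubini's theorem. So the frequency $\gamma_p$ occurs in every dimension $m\ge2p+1$.

The numbers $\gamma_p$ can be located more closely. Let $m_2$ and $m_4$ be the means of $\xi^2$ and $\xi^4$ with respect to the weight $W$. The test function $1$ gives $b\ge\lambda m_2$, while (3.2) gives $b\le(2p-\lambda)m_4/m_2$. By the beta integral and the inequality $\Gamma(s+\frac12)\le\sqrt s\,\Gamma(s)$,
$$m_4=\frac1{2p+1},\qquad m_2=\frac{\Gamma(\frac34)\,\Gamma(\frac p2+\frac14)}{\Gamma(\frac14)\,\Gamma(\frac p2+\frac34)}\ge\frac{2\,\Gamma(\frac34)}{\Gamma(\frac14)\sqrt{2p+1}} .$$
It follows that
$$\frac{\lambda}{2p-\lambda}\le\frac{\Gamma(\frac14)^2}{4\,\Gamma(\frac34)^2}<2.2 ,$$
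so $\lambda<\frac{11}8p$. Since $\gamma_p<\lambda/(2p-1)$, all the frequencies constructed here satisfy
$$0.5<\gamma_p<0.69 .$$

## References

[1] F. J. Almgren Jr., *Almgren's big regularity paper*, World Scientific, 2000.

[2] E. Bombieri, E. De Giorgi, E. Giusti, Minimal cones and the Bernstein problem, *Invent. Math.* **7** (1969), 243–268.

[3] C. De Lellis, A. Marchese, E. Spadaro, D. Valtorta, Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps, *Comment. Math. Helv.* **93** (2018), 737–779.

[4] C. De Lellis, A. Skorobogatova, The fine structure of the singular set of area-minimizing integral currents I: the singularity degree of flat singular points, arXiv:2304.11552.

[5] C. De Lellis, E. Spadaro, $Q$-valued functions revisited, *Mem. Amer. Math. Soc.* **211** (2011), no. 991.

[6] C. De Lellis, E. Spadaro, Multiple valued functions and integral currents, *Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)* **14** (2015), 1239–1269.

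[7] R. Hardt, F.-H. Lin, Harmonic maps into round cones and singularities of nematic liquid crystals, *Math. Z.* **213** (1993), 575–593.

[8] W. Jäger, H. Kaul, Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems, *J. Reine Angew. Math.* **343** (1983), 146–161.

[9] L. Kraus, L. M. Levine, Diffraction by an elliptic cone, *Comm. Pure Appl. Math.* **14** (1961), 49–68.

[10] B. Krummel, N. Wickramasekera, Fine properties of branch point singularities: Dirichlet energy minimizing multi-valued functions, arXiv:1711.06222.

[11] E. Spadaro, Complex varieties and higher integrability of Dir-minimizing $Q$-valued functions, *Manuscripta Math.* **132** (2010), 415–429.

[12] C. H. Taubes, Y. Wu, Examples of singularity models for $\mathbb Z/2$ harmonic 1-forms and spinors in dimension 3, arXiv:2001.00227.

[13] H. Volkmer, Generalized ellipsoidal and sphero-conal harmonics, *SIGMA* **2** (2006), Paper 071.

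[14] D. Yan, A construction of non-degenerate $\mathbb Z_2$-harmonic 1-forms on $\mathbb R^n$ and its geometric applications, preprint, 2025.

[15] Y. Zhou, Constructions and rigidity of nondegenerate $\mathbb Z_2$ harmonic functions with quadric branching sets, arXiv:2608.14040.
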